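\documentclass[prd,amsfonts,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bd}{\bar d}
\newcommand{\bth}{\bar\theta}
\newcommand{\vx}{{\bf x}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vol}{{\rm vol}}

\begin{document}
\title{Multibrane DGP model on a foam of $(2+1)$-dim branes:\\ Linearized gravity from $(1+1)$ to $(3+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multibrane DGP model when the $(2+1)$-dim branes form a static foam in a $(3+1)$-dim bulk. The branes may cross or branch, and need not be periodic. We reduce linearized gravity with any conserved source, including matter that moves across the branes, to a single wave equation, and show that it has no ghosts or growing modes. The foam is described by a convex function, and our main result is that the graviton exchange amplitude is Lipschitz in that function, uniformly in the brane thickness. It follows that every fine foam of uniform mean density reproduces linearized general relativity on an effective flat metric. For periodic stacks and for Voronoi foams of arbitrary point sets the error is of second order in the cell size, and for Voronoi foams the limit is exactly isotropic. At short distances the potential is logarithmic on the branes and linear on the edges where they meet. The $(1+1)$-dim stage of the ``vanishing dimensions'' scenario thus appears with no action added on the edges.
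\end{abstract}

\maketitle

\section{Introduction}

In the Dvali-Gabadadze-Porrati (DGP) model \cite{dgp}, a brane carries its own Einstein-Hilbert term, and the effective dimensionality of gravity changes with distance. The model has been extended to nested branes \cite{cascade} and to intersecting branes \cite{ckt}. Such extensions need care, since induced gravity in codimension higher than one often contains a ghost \cite{dr,cascade}.

The same mechanism is useful in the ``vanishing dimensions'' scenario \cite{vd,vdrev}, where space-time should be $(1+1)$-dim at the shortest scales, then $(2+1)$-dim, and only then $(3+1)$-dim. Hao and Stojkovic \cite{hs} constructed the $(2+1)$-dim stage with one brane. They noted that the construction stops there, because the Einstein action in $1+1$ dimensions is topological. Dai, Stojkovic, Wang and Zhang \cite{dswz} then filled the bulk with a periodic stack of parallel branes. They found a logarithmic potential at short distances, and a $1/r$ potential both along and across the stack at large distances. Their result for gravity requires matter confined to the branes with no transverse momentum, and the stack singles out a direction. Two parallel branes were later studied in detail in a scalar model \cite{wark}.

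In this paper we remove both restrictions. We allow any conserved source, and any static foam of flat branes that obeys a balancing condition at its edges. We find the graviton propagator, Eq.~(\ref{sol}), and show that it is ghost-free, Eq.~(\ref{noghost}). Our main result is the bound (\ref{main}), which compares gravity on any two foams. It shows that the full tensor structure of linearized general relativity is recovered at large distances, and it controls the error. We also obtain the missing $(1+1)$-dim stage, Eq.~(\ref{edge}). As in \cite{dswz}, we work at linear order throughout.

We borrow several tools. The calculus of superforms, and the description of balanced polyhedral surfaces by convex functions, are due to Lagerberg \cite{lag} (see also \cite{bern}). The quadratic action that we meet has the form of a pseudo-linear spin-2 interaction, or equivalently of a scalar coupled to the Gauss-Bonnet density \cite{hint}. Weights built from Voronoi cells are familiar from random lattice field theory \cite{cfl}. Lipschitz stability for a related scalar operator on compact K\"ahler manifolds is studied in \cite{lcma}.

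\section{Gravity on a foam of branes}
\label{setup}

The bulk has coordinates $x^\mu=(t,x^i)$ and background metric $\eta_{\mu\nu}={\rm diag}(-1,1,1,1)$. The branes are flat, static and tensionless. Brane $A$ has unit normal $n_A$, surface delta function $\delta_A$, and an induced curvature term with coefficient $\ell_AM_4^2$, where $\ell_A>0$. The Lagrangian is
\be
\mathcal{L}=\frac{M_4^2}{2}\Big(R_4+\sum_A\ell_A\,\delta_A\,R_3^A\Big)+\mathcal{L}_{\rm matter}.
\ee
In the notation of \cite{dswz}, $\ell_A=M_3/M_4^2=2r_0$. We write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and couple matter through $\frac12T^{\mu\nu}h_{\mu\nu}$, with $\partial_\mu T^{\mu\nu}=0$. A normal displacement of a flat brane changes its induced metric only at second order, so the linearized equation is
\be
\label{eom0}
G^{\mu\nu}+\sum_A\ell_A\,\delta_A\,G_A^{\mu\nu}=\frac{T^{\mu\nu}}{M_4^2}.
\ee
Here $G^{\mu\nu}$ and $G_A^{\mu\nu}$ are the linearized Einstein tensors of the bulk and of brane $A$.

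By a foam we mean the set of creases of a convex piecewise linear function
\be
\varphi(\vx)=\max_p\,({\bf g}_p\cdot\vx-b_p),
\ee
with finitely many pieces in each bounded region. The cells are the regions where one term dominates. The brane between cells $p$ and $q$ has ${\bf g}_p-{\bf g}_q=\ell_An_A$, so that
\be
\partial_i\partial_j\varphi=\sum_A\ell_A\,\delta_A\,n_{Ai}n_{Aj}.
\ee
Around each edge, $\sum_A\ell_An_A=0$ when the normals are oriented cyclically. Conversely, when this balancing condition holds, the jumps $\ell_An_A$ can be integrated to give $\varphi$. Every locally finite collection of complete planes is a foam. We adopt Eq.~(\ref{eom0}) also when the branes are polygons, in which case balancing keeps its left side conserved.

Let $\epsilon^{\mu\nu\rho\sigma}$ be the permutation symbol. The usual double dual form of the Einstein tensor is $G^{\mu\nu}=\cG_\eta^{\mu\nu}[h]$, where
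\be
\cG_C^{\mu\nu}[h]=-\frac12\,\epsilon^{\mu\alpha\beta\gamma}\epsilon^{\nu\rho\sigma\delta}\,C_{\gamma\delta}\,\partial_\alpha\partial_\rho h_{\beta\sigma}.
\ee
Since $\epsilon^{\mu\alpha\beta\gamma}n_{A\gamma}$ is the permutation symbol of the brane, $G_A^{\mu\nu}$ is the same expression with $C_{\gamma\delta}=n_{A\gamma}n_{A\delta}$. The expression is linear in $C$. Therefore Eq.~(\ref{eom0}) becomes
\be
\label{eom}
\cG_C^{\mu\nu}[h]=\frac{T^{\mu\nu}}{M_4^2},\qquad C_{00}=-1,\quad C_{0i}=0,\quad C_{ij}=\partial_i\partial_j\Phi,\qquad \Phi=\frac12|\vx|^2+\varphi .
\ee
We denote the inverse of $C_{ij}$ by $C^{ij}$, and set $D=\det C_{ij}$.

If $C$ is a constant $\hat C$, then $\cG_{\hat C}$ is $\hat D$ times the linearized Einstein tensor of the flat metric $\hat C$. In that case Eq.~(\ref{eom}) is exactly linearized general relativity on this metric, with stress tensor $T^{\mu\nu}/\sqrt{\hat D}$ and Planck mass
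\be
\label{planck}
M_{\rm eff}^2=M_4^2\sqrt{\hat D}.
\ee

We give the branes a thickness $w$ by convolving $\varphi$ with a smooth, even, non-negative bump of radius $w$ and unit integral. This superposes displaced copies of the foam and preserves gauge invariance. We call $\Phi$ \emph{regular} if $C_{ij}\geq\delta_{ij}$ and $C_{ij}$ is smooth and bounded together with its derivatives. We work with regular $\Phi$, and take $w\to0$ in section~\ref{large}. Until section~\ref{static}, the sources are smooth and have compact support in space-time.

\section{Free fields on the foam}
\label{free}

We introduce anticommuting variables $\theta^i,\bth^i$. A $(p,q)$-form is a function of $\vx$ of degree $p$ in $\theta$ and degree $q$ in $\bth$. Define
\be
d=\theta^i\partial_i,\qquad \bd=\bth^i\partial_i,\qquad \omega=C_{ij}\theta^i\bth^j=d\bd\Phi,\qquad \Lambda=C^{ij}\frac{\partial}{\partial\bth^j}\frac{\partial}{\partial\theta^i}.
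\ee
The inner product $\langle\,,\rangle$ contracts indices with $C^{ij}$ and integrates with the measure $D\,d^3x$. The adjoint of multiplication by $\omega$ is $\Lambda$, and $[\Lambda,\omega]=3-p-q$.

These objects are ordinary differential forms on $\mathbb{R}^3\times T^3$, with complex coordinates $z^i=x^i+iy^i$, that do not depend on $y$. Since $C_{ij}$ is a Hessian, $C_{ij}dz^id\bar z^j$ is a K\"ahler metric. We can therefore use the K\"ahler identities \cite{gh}, which in our normalization read
\be
\label{kahler}
d^\dagger=[\Lambda,\bd],\qquad \bd^\dagger=-[\Lambda,d],\qquad \{d,\bd^\dagger\}=\{\bd,d^\dagger\}=0,\qquad
\Delta\equiv\{d,d^\dagger\}=\{\bd,\bd^\dagger\}.
\ee
The Laplacian $\Delta$ commutes with $d$, $\bd$, their adjoints, $\omega$, $\Lambda$, and the exchange $\theta\leftrightarrow\bth$. On scalars,
\be
\label{lap}
\Delta f=-\frac1D\,\partial_i\big(DC^{ij}\partial_jf\big)=-C^{ij}\partial_i\partial_jf .
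\ee

The metric is complete. Hence $\Delta$ is essentially self-adjoint, and waves governed by
\be
W=\partial_t^2+\Delta
\ee
travel with at most unit speed in that metric \cite{chernoff}. Since $C_{ij}\geq\delta_{ij}$, they stay inside the Minkowski light cone. Also $\Delta\geq0$, so the frequency operator $\Omega=\sqrt\Delta$ is self-adjoint and there are no exponentially growing modes.

There are no normalizable zero modes either. A zero mode $\alpha$ obeys $d\alpha=d^\dagger\alpha=0$. For regular $\Phi$ our norm is equivalent to the Euclidean one, so a Fourier transform shows that $\alpha$ is a limit of forms $d\beta$ with $\beta$ of compact support. Then $d^\dagger\alpha=0$ makes $\alpha$ orthogonal to itself.

To include time we add two variables $\theta^0,\bth^0$ and set
\be
d_4=d+\theta^0\partial_t,\qquad \bd_4=\bd+\bth^0\partial_t,\qquad \omega_4=\omega-\theta^0\bth^0,\qquad \Lambda_4=\Lambda-\frac{\partial}{\partial\bth^0}\frac{\partial}{\partial\theta^0}.
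\ee
From Eq.~(\ref{kahler}) one finds $[\Lambda_4,\bd_4]=d^\dagger+\partial_t\,\partial/\partial\theta^0$, and therefore
\be
\label{W}
W=\{d_4,[\Lambda_4,\bd_4]\},\qquad [\Lambda_4,\omega_4]=4-p-q .
\ee
The operator $W$ commutes with $d_4,\bd_4,\omega_4$ and $\Lambda_4$. Its retarded inverse is
\be
\label{ret}
(W^{-1}f)(t)=\int_{-\infty}^tdt'\,\frac{\sin\Omega(t-t')}{\Omega}\,f(t').
\ee
We now show that this one operator governs all components of the graviton.

\section{Gravity sourced by matter on and off the branes}
\label{source}

Write $h=h_{\mu\nu}\theta^\mu\bth^\nu$ and $\vol=\prod_\mu\theta^\mu\bth^\mu$. The integral of a top form will mean the integral of the coefficient of $\vol$. For any $(1,1)$-form $k$,
\be
\label{dict}
k\,\omega_4\,d_4\bd_4h=-2k_{\mu\nu}\cG_C^{\mu\nu}[h]\,\vol .
\ee
Since $\omega_4$ is closed, two integrations by parts show that $\cG_C$ is a symmetric operator. Define the $(3,3)$-form $\cT$ by $k\cT=k_{\mu\nu}T^{\mu\nu}\vol$. The field equation and the conservation law become
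\be
\label{eomform}
\omega_4\,d_4\bd_4h=-\kappa\cT,\qquad d_4\cT=\bd_4\cT=0,\qquad \kappa=\frac{2}{M_4^2}.
\ee

Let $u=W^{-1}\cT$. Then $d_4u=\bd_4u=0$, and Eq.~(\ref{W}) gives
\be
\cT=Wu=-d_4\bd_4\Lambda_4u .
\ee
It is therefore enough to find $h$ with $\omega_4h=\kappa\Lambda_4u$. Define
\be
\tau_{\mu\nu}=\frac1D\,C_{\mu\alpha}C_{\nu\beta}T^{\alpha\beta},
\ee
and let $s$ be the $(1,1)$-form with $\tau=2(s-\omega_4\Lambda_4s)$. Expanding a determinant gives
\be
k\,\omega_4^2\,s=2D\,\big(C^{\mu\alpha}C^{\nu\beta}k_{\mu\nu}s_{\alpha\beta}-\Lambda_4k\,\Lambda_4s\big)\,\vol ,
\ee
so $\cT=\omega_4^2s$. Thus $u=\omega_4^2v$ with $v=W^{-1}s$. The commutator in Eq.~(\ref{W}) now gives $\Lambda_4u=\omega_4(2v+\omega_4\Lambda_4v)$. Finally, $\Lambda_4\tau=-6\Lambda_4s$ implies $2s+\omega_4\Lambda_4s=\tau-\frac12\omega_4\Lambda_4\tau$. We arrive at the exact retarded solution
\be
\label{sol}
h=\kappa\,W^{-1}\Big(\tau-\frac12\,\omega_4\Lambda_4\tau\Big).
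\ee
It is a symmetric tensor, because $W$ commutes with $\theta\leftrightarrow\bth$.

The gauge invariant content of this solution is the exchange amplitude with a second conserved source,
\be
\cA[T',T]=\int d^4x\,T'^{\mu\nu}h_{\mu\nu}=\int d^4x\,T^{\mu\nu}h'_{\mu\nu},
\ee
where $h'$ is the advanced solution for $T'$. The second equality follows from the symmetry of $\cG_C$, and it holds for any solution $h$ that vanishes at early times. All such solutions therefore give the same amplitude. Taking $T'$ to be the double divergence of a test tensor with Riemann symmetries, we see that they have the same linearized curvature. Hence Eq.~(\ref{sol}) is unique up to gauge.

As an example, consider branes normal to $z$, with arbitrary positions and strengths. Then $C_{ij}={\rm diag}(1,1,c)$ with $c(z)=1+\sum_A\ell_A\delta_w(z-z_A)$, where $\delta_w$ is the brane profile. Let $k,l,m$ run over $(t,x,y)$, and move indices with $\eta$. Eq.~(\ref{sol}) reads
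\begin{align}
(c\,\Box_3+\partial_z^2)\,h_{kl}&=-\kappa\Big[T_{kl}-\frac12\eta_{kl}\,(T^m{}_m+c\,T_{zz})\Big],\label{stack}\\
(\Box_3+\partial_z\,c^{-1}\partial_z)\,h_{kz}&=-\kappa\,T_{kz},\\
(c\,\Box_3+\partial_z^2)\,\frac{h_{zz}}{c}&=-\frac{\kappa}{2}\,(c\,T_{zz}-T^m{}_m).
\end{align}
For $T_{\mu z}=0$ and equal spacing, the first line gives back the amplitude studied in \cite{dswz}. The remaining terms cover the case left open there.

\section{Energy of the radiated gravitons}
\label{energy}

A ghost would allow some conserved source to radiate negative energy. The energy delivered to the field is $E=\frac12\int d^4x\,T^{\mu\nu}\dot h_{\mu\nu}$. We split $\tau$ into the spatial forms
\be
e=\tau_{00},\qquad j=\tau_{i0}\theta^i,\qquad \bar\jmath=\tau_{0i}\bth^i,\qquad \sigma=\tau_{ij}\theta^i\bth^j .
\ee
Conservation of $T^{\mu\nu}$ implies
\be
\label{cons}
d^\dagger\sigma=-\partial_t\bar\jmath,\qquad \bd^\dagger\sigma=\partial_tj,\qquad \bd^\dagger d^\dagger\sigma=\partial_t^2e .
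\ee
For each of these forms define the on-shell transform $f_*=\int dt\,\exp(i\Omega t)f(t)$. It turns $\partial_t$ into $-i\Omega$. Inserting Eqs.~(\ref{ret}) and (\ref{sol}) into $E$ and symmetrizing the two time integrals, we get
\be
\label{E1}
E=\frac{\kappa}{4}\Big(\|\sigma_*\|^2-\|j_*\|^2-\|\bar\jmath_*\|^2+\|e_*\|^2-\frac12\|\Lambda\sigma_*-e_*\|^2\Big).
\ee

By Eq.~(\ref{kahler}), $P=dd^\dagger/\Delta$ and $\bar P=\bd\bd^\dagger/\Delta$ are commuting orthogonal projectors. Let $\Pi=(1-P)(1-\bar P)$ and $\sigma_\perp=\Pi\sigma_*$. Eq.~(\ref{cons}) gives
\be
\|P\sigma_*\|=\|\bar\jmath_*\|,\qquad \|\bar P\sigma_*\|=\|j_*\|,\qquad \|P\bar P\sigma_*\|=\|e_*\| .
\ee
The first four terms in Eq.~(\ref{E1}) therefore add up to $\|\sigma_\perp\|^2$.

For a scalar $f$, the identities (\ref{kahler}) give $d^\dagger(\omega f)=-\bd f$ and $\bd^\dagger(\omega f)=df$. Hence $P(\omega f)=\bar P(\omega f)=-d\bd\Delta^{-1}f$, which has norm $\|f\|$. It follows that
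\be
\Pi(\omega f)=\omega f+d\bd\Delta^{-1}f,\qquad \|\Pi(\omega f)\|^2=3\|f\|^2-\|f\|^2=2\|f\|^2 .
\ee
Pairing the first relation with $\sigma_*$ and using Eq.~(\ref{cons}), we find $\Lambda\sigma_\perp=\Lambda\sigma_*-e_*$. The second relation then lets us complete the square,
\be
\label{noghost}
E=\frac{\kappa}{4}\Big(\|\sigma_\perp\|^2-\frac12\|\Lambda\sigma_\perp\|^2\Big)=\frac{1}{2M_4^2}\Big\|\sigma_\perp-\frac12\Pi(\omega\Lambda\sigma_\perp)\Big\|^2\geq0 .
\ee
The form inside the last norm is the transverse and traceless part of the stress. Only this part radiates, and it radiates positive energy. Thus there is no ghost, for any geometry of the foam and any positive $\ell_A$.

\section{Gravity at large distances}
\label{large}

The matrix $C$ of a thin foam is a sum of delta functions on top of $\eta$, and it is never pointwise close to its average. However, $\Phi$ can be uniformly close to a quadratic function. We now show that this is all that matters.

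Take two regular functions $\Phi_0$ and $\Phi_1$. Set $\psi=\Phi_1-\Phi_0$ and $\Phi_s=\Phi_0+s\psi$, which is regular for $0\leq s\leq1$. Let $h_s$ be the retarded field of $T$, let $h'_s$ be the advanced field of $T'$, and let $\cA_s$ be the amplitude. Suppose that both sources lie in a time interval of length $t_*$. Let $B$ be a ball that contains the spatial positions of all events in the future of $T$ and in the past of $T'$.

We use the field equations, the symmetry of $\cG_C$ and Eq.~(\ref{dict}) to write
\begin{align}
\cA_{s'}-\cA_s&=M_4^2\int d^4x\;h'_{s\,\mu\nu}\big(\cG_{C_s}^{\mu\nu}-\cG_{C_{s'}}^{\mu\nu}\big)[h_{s'}]
=\frac{M_4^2}{2}(s'-s)\int h'_s\,(d_4\bd_4\psi)\,(d_4\bd_4h_{s'})\nonumber\\
&=\frac{M_4^2}{2}(s'-s)\int\psi\,R'_s\,R_{s'},\qquad R=d_4\bd_4h,\quad R'=d_4\bd_4h' .\label{diff}
\end{align}
There are no boundary terms, since the product of a retarded and an advanced field has compact support. The forms $R$ and $R'$ are the linearized curvatures, up to a constant factor. No derivative of $\psi$ is left.

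To bound the curvatures we use the positive norm in which $\theta^0$ and $\bth^0$ have unit length. In an orthonormal frame, the product $R'R$ pairs each component of $R'$ with exactly one component of $R$. Hence at each time $\int d^3x\,|R'R|\leq\|R'\|\,\|R\|$. From Eq.~(\ref{kahler}) we have $\|d\alpha\|,\|\bd\alpha\|\leq\|\Omega\alpha\|$ and $\|d\bd\alpha\|\leq\|\Delta\alpha\|$, so
\be
\|R\|\leq\|\ddot h\|+2\|\Omega\dot h\|+\|\Delta h\| .
\ee
With $f=\tau-\frac12\omega_4\Lambda_4\tau$, Eqs.~(\ref{ret}) and (\ref{sol}) give
\be
\big(\ddot h,\ \Omega\dot h,\ \Delta h\big)=\kappa\int_{-\infty}^tdt'\,\big(\cos\Omega(t-t'),\ \sin\Omega(t-t'),\ 1-\cos\Omega(t-t')\big)\dot f(t').
\ee
The map $\tau\mapsto f$ is a reflection in the direction of $\omega_4$, and it preserves the norm. Therefore
\be
\label{Rbound}
\|R(t)\|\leq5\kappa\int dt'\,\|\dot\tau(t')\| ,
\ee
and the same bound holds for the advanced field.

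It remains to bound the source. Let $\lambda_i\geq1$ be the eigenvalues of $C_{ij}$, and let $\lambda_0=1$. In the eigenframe, $|\dot T^{\mu\nu}|^2$ enters $\|\dot\tau\|^2$ with the weight $\lambda_\mu\lambda_\nu/(\lambda_1\lambda_2\lambda_3)$. This is at most the largest eigenvalue, and so at most $\nabla^2\Phi_s$. Hence $\int dt\,\|\dot\tau\|\leq N[T]$ for every $s$, where
\be
N[T]=\int dt\,\Big[\int d^3x\,\big(\nabla^2\Phi_0+\nabla^2\Phi_1\big)\sum_{\mu\nu}|\dot T^{\mu\nu}|^2\Big]^{1/2}.
\ee
For a foam, $\nabla^2\Phi=3+\sum_A\ell_A\delta_A$ contains only first powers of delta functions. So $N[T]$ stays bounded as $w\to0$.

We now divide $[0,1]$ into small steps and apply Eq.~(\ref{diff}) to each step. The norms at the two ends of a step agree up to a factor that tends to one as the steps shrink. Summing, we obtain our main result,
\be
\label{main}
\big|\cA_1[T',T]-\cA_0[T',T]\big|\leq\frac{50\,t_*}{M_4^2}\;N[T]\,N[T']\;\sup_B|\Phi_1-\Phi_0| .
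\ee
It holds for all conserved sources and all regular $\Phi_0,\Phi_1$. Any affine function may be subtracted from $\Phi_1-\Phi_0$, since this does not change $C$. We can now treat several cases.

\begin{itemize}

\item Thin branes:

By Eq.~(\ref{main}), the amplitude depends only on $\Phi$ in $B$. We may thus keep finitely many cells of any foam, which makes the smoothed $\Phi$ regular. As $w\to0$ the smoothed functions converge uniformly on $B$, so the amplitudes form a Cauchy sequence. The thin brane limit therefore exists and does not depend on the profile, even where branes meet. Eq.~(\ref{main}) remains true in the limit.

\item Any fine foam:

Consider a sequence of foams with a uniform mean density, in the sense that
\be
\delta_{ij}+\sum_A\ell_A\,\delta_A\,n_{Ai}n_{Aj}\longrightarrow\hat C_{ij}={\rm const}
\ee
as distributions. After subtracting affine functions, $\Phi$ converges to $\hat\Phi=\frac12\hat C_{ij}x^ix^j$ as a distribution. For convex functions this implies uniform convergence on $B$, and $N[T]$ stays bounded. Hence every amplitude converges to that of linearized general relativity on the metric $\hat C$, with the Planck mass (\ref{planck}). In particular, no scalar force survives.

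Suppose further that $\psi=\Phi-\hat\Phi$ is bounded on all of space, and take sources $T(x/\lambda)$ and $T'(x/\lambda)$ of large size $\lambda$. The amplitude of general relativity scales as $\lambda^6$, while $t_*\propto\lambda$ and $N=O(\lambda^{3/2})$. The relative error is then $O(\sup|\psi|/\lambda^2)$, whenever that amplitude is nonzero.

\item Periodic stacks:

Take stacks with normals $n_\alpha$, spacings $a_\alpha$ and strengths $\ell_\alpha=\varepsilon_\alpha a_\alpha$. Each contributes to $\psi$ a periodic function, equal to $\frac12\varepsilon_\alpha z(a_\alpha-z)$ plus a constant between neighboring branes. Thus
\be
\hat C_{ij}=\delta_{ij}+\sum_\alpha\varepsilon_\alpha n_{\alpha i}n_{\alpha j},\qquad \sup|\psi|\leq\frac1{16}\sum_\alpha\varepsilon_\alpha a_\alpha^2 .
\ee
A correction of second order in the spacing is really present. For one thin stack, Eq.~(\ref{stack}) has the Kronig-Penney dispersion relation $\cos Qa=\cos ka-\frac12\ell k\sin ka$, where $Q$ is the Bloch momentum and $k^2$ is the eigenvalue of $\Box_3$. This gives $Q^2=(1+\varepsilon)k^2+\varepsilon^2a^2k^4/12+\dots$.

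\item Voronoi foams:

Take any locally finite set of sites ${\bf p}$ such that every point of space is within a distance $a$ of a site. Put a brane on each face of the Voronoi tessellation, with $\ell=\varepsilon|{\bf p}-{\bf q}|$ on the face between ${\bf p}$ and ${\bf q}$. This is the foam of
\be
\varphi=\varepsilon\max_{\bf p}\Big({\bf p}\cdot\vx-\frac12|{\bf p}|^2\Big)=\frac{\varepsilon}{2}|\vx|^2-\frac{\varepsilon}{2}\min_{\bf p}|\vx-{\bf p}|^2 .
\ee
After adding a constant to $\psi$, we find
\be
\hat C_{ij}=(1+\varepsilon)\,\delta_{ij},\qquad \sup|\psi|\leq\frac14\,\varepsilon a^2 .
\ee
The limit is exactly isotropic and the error is $O(a^2/\lambda^2)$, however irregularly the sites are placed. No average over configurations is needed.

\end{itemize}

\section{Static potential on the foam}
\label{static}

We finally consider a static mass density $T^{00}=\rho$ of compact support. The derivation in section~\ref{source} applies with $\Delta^{-1}$ in place of $W^{-1}$. It gives $h_{00}=-2V$ and $h_{ij}=-2VC_{ij}$, where
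\be
\label{poisson}
\partial_i\big(DC^{ij}\partial_jV\big)=\frac{\rho}{2M_4^2}.
\ee
This is the linearized Monge-Amp\`ere equation \cite{cg} of $\Phi$. We write $V=-G\rho/(2M_4^2)$, where $G$ is the Green operator of the quadratic form
\be
\mathcal{Q}(f_1,f_2)=\int d^3x\,DC^{ij}\partial_if_1\partial_jf_2=-\frac12\int f_1\,\omega^2\,d\bd f_2 .
\ee
The last integral is over spatial top forms. The interaction energy of two bodies is $U_{12}=-\int\rho_1G\rho_2/(2M_4^2)$.

At short distances a pair of masses also has self-energies that depend on position. To remove them, we define $U$ as the energy of two equal masses $m$ at two sites, minus the average energy of the two configurations in which both are at the same site. Then
\be
\label{U}
U=\frac{1}{4M_4^2}\int(\rho_1-\rho_2)\,G\,(\rho_1-\rho_2)=\frac{1}{4M_4^2}\,\sup_f\frac{\big[\int(\rho_1-\rho_2)f\big]^2}{\mathcal{Q}(f,f)} .
\ee
Dropping positive terms from $\mathcal{Q}$ gives an upper bound on $U$, and any trial function gives a lower bound. We will use a cutoff $\chi$ that equals one for $|\vx|<L/2$ and vanishes for $|\vx|>L$. The masses are at $\vx_2=-\vx_1$, a distance $r\leq L/4$ apart.

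\begin{itemize}

\item At large distances:

Let $\psi=\Phi-\hat\Phi$ be bounded, interpolate as in section~\ref{large}, and set $f_a=G\rho_a$. Varying $\mathcal{Q}$ and integrating by parts twice gives
\be
\frac{d}{ds}\int\rho_1G\rho_2=\int\psi\,\omega\,(d\bd f_1)(d\bd f_2)=\langle\psi\Delta f_1,\Delta f_2\rangle-\langle\psi\,d\bd f_1,d\bd f_2\rangle .
\ee
There is no contribution from infinity, because $f_a\in L^6$ and its first and second derivatives are square integrable. Now $\|d\bd f_a\|^2=\|\Delta f_a\|^2=\int\rho_a^2/D\leq\int\rho_a^2$. Therefore, for every thickness,
\be
|U_{12}-\hat U_{12}|\leq\frac{\sup|\psi|}{M_4^2}\,\|\rho_1\|_{L^2}\|\rho_2\|_{L^2},
\ee
where $\hat U_{12}$ is computed from the Newtonian potential
\be
\hat V=-\frac{m}{8\pi M_4^2\sqrt{\hat D}\,\sqrt{\hat C_{ij}x^ix^j}} .
\ee
This is the $(3+1)$-dim law. For one stack, $\hat C_{ij}={\rm diag}(1,1,1+2r_0/a)$, and it contains the $1/r$ and $1/z$ laws of \cite{dswz}.

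\item At short distances on a brane:

Suppose that the ball $|\vx|<L$ meets only the brane $z=0$. There the integrand of $\mathcal{Q}$ is $|\nabla f|^2+\ell\,\delta_w(z)|\nabla_\parallel f|^2$. We take the masses to be rings of radius $b\leq r/3$, with the transverse profile $\delta_w$. Keeping only the brane term leaves a two-dimensional problem on a disc. The method of images then bounds the supremum in Eq.~(\ref{U}) by $(m^2/\pi\ell)[\ln(r/b)+O(r^2/L^2)]$. For the lower bound we take
\be
f=\chi\ln\frac{\max(|\vx-\vx_2|,b)}{\max(|\vx-\vx_1|,b)} .
\ee
As $w\to0$, this has $\int(\rho_1-\rho_2)f=2m\ln(r/b)$. Its brane energy is $4\pi\ell\ln(r/b)+O(\ell r^2/L^2)$, and its bulk energy is $O(r)$. Thus, for thin branes,
\be
U=\frac{m^2}{4\pi M_4^2\,\ell}\Big[\ln\frac rb+O\Big(\frac r\ell+\frac{r^2}{L^2}\Big)\Big].
\ee
The $(2+1)$-dim law of \cite{hs,dswz} therefore holds on every face of every foam.

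\item At short distances on an edge:

Suppose that the ball meets only the branes that share one edge, which lies along the $x$ axis. Let $H(y,z)$ be the transverse $2\times2$ Hessian of the smoothed $\varphi$, and let ${\rm cof}\,H$ be its cofactor matrix. The integrand of $\mathcal{Q}$ is
\be
\label{Qedge}
|\nabla f|^2+\big[{\rm tr}H\,(\partial_xf)^2+\nabla_\perp f\cdot{\rm cof}\,H\cdot\nabla_\perp f\big]+\det H\,(\partial_xf)^2 .
\ee
All terms are non-negative. The bracket is linear in $H$ and tends to the brane terms $\sum_A\ell_A\delta_A|\nabla_\parallel f|^2$. The last term is supported within a distance $O(w)$ of the edge, and it does not vanish as $w\to0$. Indeed, $\det H$ is the Jacobian of $\nabla_\perp\varphi$. On a circle around the edge, $\nabla_\perp\varphi$ traces out the convex polygon with sides $\ell_An_A$. Hence for every $w$
\be
\int dy\,dz\,\det H=\mu\equiv\text{area of the polygon with sides }\ell_An_A .
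\ee
For two planes crossing at an angle $\vartheta$, $\mu=\ell_A\ell_B\sin\vartheta$. For a Voronoi foam, $\mu$ is $\varepsilon^2$ times the area of the Delaunay face dual to the edge.

We place the masses at $x=\pm r/2$, with the transverse profile $\det H/\mu$. Keeping only the last term of Eq.~(\ref{Qedge}) and using the Cauchy-Schwarz inequality bounds the supremum in Eq.~(\ref{U}) by $m^2r/\mu$. For the lower bound we choose $L\leq\sqrt\mu$ and take
\be
f=\frac{\chi}{2}\,\big(|\vx-\vx_2|-|\vx-\vx_1|\big).
\ee
This function obeys $|f|\leq r/2$, and its gradient is of order $\min(1,r/|\vx|)$. As $w\to0$, it has $\int(\rho_1-\rho_2)f=mr$. Its edge energy is $\mu r+O(\mu r^2/L)$. Its brane energy is $O(\ell r^2\ln(L/r))$ with $\ell=\sum_A\ell_A$, and its bulk energy is $O(r^2L)$. Thus, for thin branes,
\be
\label{edge}
U=\frac{m^2\,r}{4M_4^2\,\mu}\Big[1+O\Big(\frac rL+\frac{r\ell}{\mu}\ln\frac Lr\Big)\Big].
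\ee
The potential is linear, which is the $(1+1)$-dim law.

\end{itemize}

The last result is specific to spin 2. A scalar with bulk and brane kinetic terms has only the first two terms of Eq.~(\ref{Qedge}), so the scalar model stops being a guide to gravity once branes meet. That brane curvature terms contribute to the junction conditions at an intersection was seen for maximally symmetric backgrounds in \cite{ckt}. Here they generate a kinetic term for $V$ on the edge, with a coefficient fixed by the $\ell_A$ and the angles.

\section{Conclusion}

We extended the multibrane DGP model from a periodic stack with confined matter to an arbitrary balanced foam with arbitrary conserved matter. In sections~\ref{free} and \ref{source} we reduced the linearized field equations to one wave equation, and in section~\ref{energy} we showed that the radiated energy is never negative. In section~\ref{large} we bounded the difference between the amplitudes on two foams by the uniform distance between their convex functions. This gave the thin brane limit and the recovery of linearized general relativity, with an isotropic limit for every Voronoi foam. In section~\ref{static} we found that the potential behaves as $r$ on the edges, as $\ln r$ on the branes, and as $1/r$ at large distances. All three stages of the vanishing dimensions scenario thus follow from bulk and brane curvature terms alone.

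Two caveats remain. First, the limiting metric is $\hat C$ and not $\eta$. On a Voronoi foam, long gravitational waves have speed $(1+\varepsilon)^{-1/2}$. If light propagates on $\eta$, the observation of GW170817 \cite{gw} requires $\varepsilon\lesssim6\times10^{-15}$. A larger $\varepsilon$ requires matter with localized kinetic terms that make it propagate on $\hat C$ as well, as a scalar obeying $W\phi=0$ does. Second, our results concern the linearized theory. The displacements of the branes do not appear at this order, and brane bending is known to become strongly coupled in the original DGP model \cite{lpr}. We have not determined the range of validity of the linear approximation, and we make no claim that nonlinear general relativity is recovered.

\end{document}
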